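\documentclass[reqno,a4paper,10pt]{amsart}
\usepackage[british]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,array,booktabs,caption,enumitem,graphicx}
\usepackage[width=15cm,height=22cm,centering]{geometry}
\usepackage[hidelinks]{hyperref}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fI}{\mathfrak{i}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
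\newcommand{\sch}{\mathfrak{sch}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\mD}{\mathrm{D}}
\newcommand{\mJ}{\mathrm{J}}
\newcommand{\mM}{\mathrm{M}}
\newcommand{\mN}{\mathrm{N}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\numberwithin{equation}{section}

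\begin{document}

\title{Possible kinematics without spatial isotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We classify, in every dimension $\geq 3$, the relativistic, galilean
  and carrollian homogeneous spacetimes in which all observers are
  equivalent, assuming nothing about the group of rotations except that
  it is compact. This removes the hypothesis of spatial isotropy from
  the classification begun by Bacry and Lévy-Leblond. If the speed of
  light is finite, but allowed to depend on the direction, the spacetime
  is either (anti) de~Sitter or flat with a homogeneous light cone. A
  galilean spacetime is either that of a linear system
  $\ddot x = A\dot x + Kx$ or a coset of a Schrödinger group with
  hyperbolic spatial slices. A carrollian spacetime is either the light
  cone or is determined by a homogeneous riemannian space, an invariant
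  flat projective structure and a cohomology class. We also list all
  coisotropy-one homogeneous spacetimes of $(2,2)$- and
  $(3,2)$-kinematical Lie algebras with $d\geq 3$, whether or not their
  observers are equivalent.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:introduction}

In 1968 Bacry and Lévy-Leblond \cite{BLL} asked which Lie groups can
play the role that the Poincaré group plays in special relativity. Such
a group should relate any two events and any two inertial observers.
Among their further assumptions were that parity and time reversal are
automorphisms and that space is isotropic. The first of these was
removed by Bacry and Nuyts \cite{BN}, and the resulting homogeneous
spacetimes were classified in every dimension by Figueroa-O'Farrill and
Prohazka \cite{FP}. Apart from riemannian spaces and some
two-dimensional exceptions, those with boosts are lorentzian, galilean
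or carrollian.

Spatial isotropy has been harder to give up, since it is what reduces
the problem, via Schur's lemma, to a handful of structure constants.
Figueroa-O'Farrill and Lorenzo-Naveiro \cite{FL} have recently begun to
relax it. They measure anisotropy by the \emph{coisotropy}, the
codimension of the generic orbits of the rotations on the sphere of
spatial directions. As a first step towards the spacetimes of coisotropy
one, they classify one class of Lie algebras acting on them. In this
paper we remove the assumption altogether: the rotation group may be any
compact group, including the trivial one. We also carry the
classification of \cite{FL} through to the spacetimes.

Without isotropy there is no reason for light cones to be round, so the
lorentzian case has to be widened to allow a proper time of Finsler
type. This leads to the following three kinds of structure.

\begin{definition}
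  Let $T$ be a real vector space of dimension $n+1$, where $n\geq 2$. A
  \textbf{kinematical structure} on $T$ is one of the following.
  \begin{enumerate}[label=(\roman*)]
  \item A \emph{relativistic} structure is an open convex cone
    $\Omega\subset T\setminus\{0\}$ with a smooth function
    $F\colon\Omega\to\RR^+$, positively homogeneous of degree one, such
    that the hessian of $F^2$ has signature $(+,-,\dots,-)$ everywhere.
    Its \emph{observers} are the $y\in\Omega$ with $F(y)=1$. It is
    \emph{lorentzian} if $F^2$ is a quadratic form.
  \item A \emph{galilean} structure is a nonzero $\tau\in T^*$ with a
    euclidean inner product on $E=\ker\tau$. Its observers are the
    $y\in T$ with $\tau(y)=1$.
  \item A \emph{carrollian} structure is a nonzero $\xi\in T$ with a
    euclidean inner product on $E=T/\RR\xi$. Its observers are the
    $\theta\in T^*$ with $\theta(\xi)=1$.
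  \end{enumerate}
\end{definition}

\begin{definition}
  A \textbf{kinematics} is a connected manifold $M$ with a smooth field
  of kinematical structures, together with a connected Lie group $\sG$
  of automorphisms which acts transitively on the set of all observers,
  with compact stabiliser. This stabiliser is the \textbf{rotation group}.
\end{definition}

Transitivity on the observer space (a notion we borrow from \cite{GW})
is the principle of relativity. Compactness is automatic for the
isometry group of a relativistic spacetime. In the other two cases it
excludes symmetries such as uniform accelerations and higher
supertranslations. When the rotation group is $\SO(n)$ we are in the
setting of \cite{FP}.

As usual we work infinitesimally. A \textbf{kinematical pair} is an
effective Klein pair $(\g,\h)$ with an invariant kinematical structure
on $T=\g/\h$, such that the connected group $\sH\subset\Aut(\g)$
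generated by $\h$ is transitive on the observers, with compact
stabiliser $\sR$. Since the set of observers in $T$ is contractible,
$\sR$ is connected, and we write $\fr$ for its Lie algebra. Isomorphisms
are required to preserve the kinematical structure. Every kinematics has
a kinematical pair, which determines it up to coverings.

We can now state the results, in the order in which they are proved.
Section~\ref{sec:structure} contains some general facts about
kinematical pairs, and Section~\ref{sec:relativistic} treats the
relativistic case. The answer involves the power functions $\Delta_s$ of
a homogeneous convex cone of rank $r$, where $s\in\RR^r$. These are
recalled in Appendix~\ref{app:cones}.

\begin{thmx}\label{thm:relativistic}
  Up to isomorphism, the relativistic kinematical pairs are the following.
  \begin{enumerate}[label=(\Roman*)]
  \item The flat spacetimes $M=T$, with $\g=\h\ltimes T$. Here $\Omega$
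    is a homogeneous convex cone containing no line, $F=\Delta_s$ with
    all $s_k>0$ and $\sum_k s_k=1$, and $\sH$ is a closed connected
    group of linear isometries of $F$ which is transitive on the
    observers.
  \item De~Sitter and anti de~Sitter spacetimes, with $\g=\so(n+1,1)$
    and $\g=\so(n,2)$.
  \item Anti de~Sitter spacetime with
    $\g=\big(\fr\oplus\RR(D+J)\big)\ltimes\sch\subset\so(n,2)$. Here
    $\sch$ is the $2n$-dimensional Schrödinger algebra
    \eqref{eq:sch}, $D$ is a boost, $\sR\subset\SO(n-2)$ is any compact
    connected subgroup and $J\in\so(n-2)$ commutes with $\sR$.
  \end{enumerate}
\end{thmx}

Thus the principle of relativity allows an anisotropic proper time or a
nonzero curvature, but never both, and a positive cosmological constant
forces isotropy. In particular, a Finsler spacetime whose isometries are
transitive on observers is flat or lorentzian of constant curvature
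(Corollary~\ref{cor:finsler}). This is a spacetime counterpart of the
classification of two-point homogeneous spaces by Wang and Tits
\cite{Wang,Tits}.

The endomorphisms preserving a galilean or carrollian structure form the
Lie algebra $\so(E)\ltimes E$. It acts on the observers by euclidean
motions, and the translations are the \emph{boosts}. We call a pair
\textbf{untwisted} if the image of $\h$ in $\gl(T)$ contains every
boost. This can fail, since a boost may appear only in combination with
a rotation about its axis. However, Proposition~\ref{prop:untwist} shows
that every pair becomes untwisted after adjoining a torus of rotations,
which does not change the geometry, and it describes the twisted pairs
in terms of the untwisted ones. The latter are classified in
Sections~\ref{sec:galilean} and~\ref{sec:carrollian}.

\begin{thmx}\label{thm:galilean}
  An untwisted galilean kinematical pair belongs to exactly one of the
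  following two families.
  \begin{enumerate}[label=(\Roman*)]
  \item $M=\RR\times\RR^n$ with $\tau=dt$ and the flat spatial metric.
    The group is generated by the time translations, a compact connected
    group $\sR\subset\SO(n)$ and the maps $(t,x)\mapsto(t,x+f(t))$, where
    \begin{equation}\label{eq:ode}
      \ddot f=A\dot f+Kf.
    \end{equation}
    Here $A,K$ are any real matrices commuting with $\sR$ such that
    $\Tr(AJ)=0$ for all $J\in\fr$. The $\mathsf{O}(n)$-conjugacy class
    of $(\sR,A,K)$ is a complete invariant.
  \item $M=(\RR^2\setminus\{0\})\times\RR^{n-1}$, with coordinates
    $(w,x)$ and $\tau=w_1dw_2-w_2dw_1$. An orthonormal frame of
    $\ker\tau$ is given by the $\partial/\partial x_i$ and $\ell^{-1}$
    times the Euler vector field of $\RR^{n+1}$. The group consists of
    the maps
    \begin{equation}
      (w,x)\mapsto(gw,\,kx+\phi(w)),\qquad
      g\in\mathsf{SL}(2,\RR),\quad k\in\sR,\quad
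      \phi\in\Hom(\RR^2,\RR^{n-1}),
    \end{equation}
    for a compact connected $\sR\subset\SO(n-1)$. The spatial slices are
    hyperbolic spaces of radius $\ell$. The number $\ell>0$ and the
    $\mathsf{O}(n-1)$-conjugacy class of $\sR$ are complete invariants.
  \end{enumerate}
\end{thmx}

For the carrollian case, define a \textbf{projective datum} to consist of
\begin{itemize}
\item an effective Klein pair $(\fl,\fr)$ with $\dim\fl/\fr=n$ and an
  $\fr$-invariant euclidean inner product on $\fl/\fr$;
\item an $(n+1)$-dimensional $\fl$-module $U$ such that $\fr$ generates
  a compact subgroup of $\GL(\fl\oplus U)$, and a vector $u\in U$ with
  $\fr u=0$ and $U=\RR u+\fl u$;
\item and a relative cohomology class $[\omega]\in H^2(\fl,\fr;U^*)$.
\end{itemize}
The first item is a homogeneous riemannian space. The second immerses it
in $U$ as a hypersurface transverse to the position vector, which gives
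it an invariant flat projective structure (see \cite{Agaoka}).

\begin{thmx}\label{thm:carrollian}
  For an untwisted carrollian kinematical pair, exactly one of the
  following holds.
  \begin{enumerate}[label=(\Roman*)]
  \item The flow of $\xi$ does not preserve the spatial metric. Then
    $\sR=\SO(n)$, $\g=\so(n+1,1)$ and the spacetime is the future light
    cone in $\RR^{n+1,1}$, with $\xi$ a nonzero multiple of the Euler
    vector field.
  \item The flow of $\xi$ preserves the spatial metric. The isomorphism
    classes of such pairs are in bijection with those of projective
    data: $\g$ is the extension of $\fl$ by the abelian ideal $U^*$ with
    class $[\omega]$, and $\h=\fr\ltimes u^\perp$, where
    $u^\perp\subset U^*$ is the annihilator of $u$.
  \end{enumerate}
\end{thmx}

Case (II) is a parametrisation and not a list. No list valid in all
dimensions should be expected, since it would contain a classification
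of all finite-dimensional associative algebras (Example~\ref{ex:wild}).

In Section~\ref{sec:coisotropy-one} we return to coisotropy one, where
neither an invariant structure nor the principle of relativity needs to
be assumed. Let $V=\RR^d$. Following Morand \cite{Morand}, an
$(s,v)$-kinematical Lie algebra (KLA) is a Lie algebra which contains
$\so(V)$ and is isomorphic to $\so(V)\oplus vV\oplus s\RR$ as an
$\so(V)$-module. By a \textbf{coisotropy-one pair} we mean an effective
Klein pair of one of the two shapes singled out in \cite[§1]{FL}: $\g$
is an $(s,2)$-KLA with $s\in\{2,3\}$, and $\h$ contains $\so(V)$ and is
isomorphic to $\so(V)\oplus V\oplus(s-2)\RR$ as a module. The spacetime
has dimension $d+2$.

\begin{thmx}\label{thm:coisotropy-one}
  Let $d\geq3$. Up to isomorphisms preserving $\so(V)$, every
  coisotropy-one pair appears exactly once in the $32$ families of
  Tables~\ref{tab:Z-not-in-c} and~\ref{tab:Z-in-c}, subject to the
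  rescaling \eqref{eq:rescale} of the parameters. All of them are
  geometrically realisable, so the tables classify the simply-connected
  coisotropy-one homogeneous spacetimes.
\end{thmx}

This settles, for $d\geq3$, the problem posed in \cite{FL}. For $d=2$ we
obtain only those spacetimes covered by
Theorems~\ref{thm:relativistic}--\ref{thm:carrollian}.

Many of the individual geometries are known, and our contribution is to
show that there are no others. Flat four-dimensional Finsler models go
back to Bogoslovsky and Goenner \cite{Bogoslovsky,BG}. Minguzzi
\cite{Minguzzi} related the principle of relativity \emph{in a single
tangent space} to homogeneous cones and found the three unimodular
models in four dimensions. The closest precedent for
Theorem~\ref{thm:relativistic} is the calculation by Gibbons, Gomis and
Pope \cite{GGP} that one Lie algebra, the $\mathfrak{isim}(2)$ of very
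special relativity \cite{CG}, has no deformation with noncommuting
translations. Anisotropic Newton--Hooke groups appear in \cite{DD,ZGH}
and galilean cosets of the Schrödinger group in \cite{GHKO}. The
dichotomies in Theorems~\ref{thm:galilean} and~\ref{thm:carrollian} are
governed by the intrinsic torsion of \cite{Torsion}. A different
generalisation of kinematical Lie algebras is studied in \cite{BB}.

\section{Structure of kinematical pairs}
\label{sec:structure}

We collect here three facts which replace Schur's lemma in what follows.
For vectors in an inner product space we write
$(x\curlywedge y)z=\ip{y,z}x-\ip{x,z}y$.

\begin{lemma}\label{lem:faithful}
  In a kinematical pair, $\h$ acts faithfully on $T$.
\end{lemma}

\begin{proof}
  The kernel $\h_1$ is an ideal of $\h$ contained in $\fr$. For
  $X\in\h_1$ the map $\ad X$ is semisimple, because $\sR$ is compact.
  Hence $[X,\g]=[X,[X,\g]]\subset[X,\h]\subset\h_1$. So $\h_1$ is an
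  ideal of $\g$, and it vanishes by effectiveness.
\end{proof}

We therefore regard $\h$ as a subalgebra of $\gl(T)$. A derivation of
$\g$ which preserves $\h$ and induces $A$ on $T$ then acts on $\h$ as
$\ad A$.

Next, let $\fk$ be a subalgebra of a Lie algebra $\fl$ and let $\fk_1$
be the kernel of its action on $\fl/\fk$. For $X\in\fk_1$ the formula
\begin{equation}\label{eq:S}
  S_X(x,y)=[[X,x],y]\bmod\fk
\end{equation}
defines a bilinear map $\fl/\fk\times\fl/\fk\to\fl/\fk$, which is
symmetric by the Jacobi identity.

\begin{lemma}\label{lem:ideal}
  If $\fk$ preserves an inner product on $\fl/\fk$, then $\fk_1$ is an
  ideal of $\fl$.
\end{lemma}

\begin{proof}
  The trilinear form $\ip{S_X(x,y),z}$ is symmetric in $x,y$ and skew in
  $y,z$, so it vanishes. This says that $[X,x]\in\fk_1$ for all $x\in\fl$.
\end{proof}

The last fact disposes of twisting. The device is the one used for
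solvmanifolds in \cite{GordonWilson}.

\begin{proposition}\label{prop:untwist}
  For every galilean or carrollian pair $(\g,\h)$ there is an untwisted
  pair $(\hat\g,\hat\h)$, with the same structure on $T$ and with
  rotation group $\hat\sR$, such that
  \begin{equation}\label{eq:twist}
    [\hat\g,\hat\g]\subset\g\subset\hat\g,\qquad
    \hat\g=\g+\hat\fr\qquad\text{and}\qquad\h=\g\cap\hat\h.
  \end{equation}
  Conversely, given an untwisted pair $(\hat\g,\hat\h)$, any $(\g,\h)$
  satisfying \eqref{eq:twist} is a kinematical pair, provided that
  $\g\cap\hat\fr$ generates a closed subgroup of $\hat\sR$.
\end{proposition}

\begin{proof}
  Identify the observers with $E$, taking one fixed by $\sR$ as the
  origin, and write $B_v$ for the boost by $v\in E$. Let $E_1=\h\cap E$
  and $E_0=E_1^\perp$. The Lie algebra $\h/E_1$ embeds in $\so(E)$, so
  it is reductive, and it acts transitively on $E/E_1$. The fixed points
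  of its semisimple part form a nonempty invariant set, as do the points
  where a given central element has least length as a Killing vector
  field. Both sets are therefore all of $E/E_1$, which means that $\h$
  acts on $E/E_1$ by translations. Hence
  \begin{equation}
    \h=\big(\fr\oplus\{\phi(v)+B_v\mid v\in E_0\}\big)\ltimes E_1,
  \end{equation}
  where $\fr\subset\so(E_1)$ and the $\phi(v)\in\so(E_1)$ commute with
  each other and with $\fr$.

  The commuting derivations $\ad(\phi(v)+B_v)$ of $\g$ have imaginary
  eigenvalues on $T$, hence also on $\h$. Let $\sigma_v$ and $\nu_v$ be
  their semisimple and nilpotent parts. These are derivations preserving
  $\h$, they are linear in $v$, they commute with each other and with
  $\sR$, and they induce $\phi(v)$ and $B_v$ on $T$. The closure
  $\hat\sR$ of the group generated by $\sR$ and the $\exp\sigma_v$ is
  compact, and it preserves $\h$, the structure and the chosen observer.
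  Put
  \begin{equation}
    \hat\h=\hat\fr+\ad\h\subset\operatorname{Der}(\g),\qquad
    \hat\g=(\hat\h\ltimes\g)/\{(\ad X,-X)\mid X\in\h\}.
  \end{equation}
  Then \eqref{eq:twist} holds. An ideal of $\hat\g$ inside $\hat\h$
  meets $\g$ trivially, so it commutes with $\g$ and vanishes. Finally,
  $\hat\h$ is the semidirect product of $\hat\fr$ with the abelian ideal
  $\nu(E_0)\oplus\ad E_1$, which maps isomorphically onto the boosts.
  Thus $(\hat\g,\hat\h)$ is an untwisted pair with rotation group
  $\hat\sR$.

  For the converse, $\h$ is an ideal of $\hat\h$ with
  $\h+\hat\fr=\hat\h$. It is therefore transitive on the observers, and
  the stabiliser is the connected group generated by $\g\cap\hat\fr$.
\end{proof}

\section{Relativistic kinematics}
\label{sec:relativistic}

This section contains the proof of Theorem~\ref{thm:relativistic}. Let
$(\g,\h)$ be a relativistic pair. For $y\in\Omega$ let $p=d(\log F)_y$,
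and let $\beta_y$ and $\gamma_y$ be the hessians of $-\log F$ and
$\frac12F^2$. Homogeneity gives $p(y)=1$ and $\beta_y(y,\cdot)=p$, and
we have
\begin{equation}\label{eq:hessians}
  \gamma_y=F^2\,(2p\otimes p-\beta_y),\qquad
  \operatorname{Hess}_yF=F\,(p\otimes p-\beta_y).
\end{equation}
The signature condition is thus equivalent to $\beta_y$ being positive
definite. It implies that $F$ is concave and that its hessian at $y$ has
kernel $\RR y$. If $\Omega$ contained a line with direction $v$, it
would contain the parallel line through each $y\in\Omega$. A positive
concave function on a line is constant, so $v$ would be proportional to
every $y$, which is absurd. Hence $\Omega$ contains no line, and it is
homogeneous under $\RR^+\sH$.

\subsection{The proper time}

The Lie algebra $\h$ need not contain enough diagonalisable elements for
our purposes, so we use derivations instead. The derivations of $\g$
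preserving $\h$ form an algebraic Lie algebra. Its image
$\q\subset\gl(T)$ is algebraic, and it contains and normalises $\h$. We
use the notation and facts of Appendix~\ref{app:cones}.

\begin{proposition}\label{prop:power}
  There is a triangular group $\sS$, simply transitive on $\Omega$,
  relative to which $F=\Delta_s$ with all $s_k>0$ and $\sum_ks_k=1$. If
  $\lambda=\sum_ks_k\varepsilon_k\in\fa^*$, then every $A\in\fa$ with
  $\lambda(A)=0$ is induced by a derivation of $\g$ which preserves $\h$
  and is diagonalisable over $\RR$.
\end{proposition}

\begin{proof}
  Let $\sQ$ be the connected group of the algebraic Lie algebra
  $\q+\RR\id$. It normalises $\RR^+\sH$, so it permutes the open orbits
  of that group. Being connected, it preserves $\Omega$. For $g\in\sQ$
  the function $F\circ g$ is $\sH$-invariant and homogeneous of degree
  one, so $F\circ g=\chi(g)F$ for a character $\chi$ of $\sQ$.

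  Write $\sQ=\sS\mathsf{K}$ with $\sS$ triangular and $\mathsf{K}$
  compact. Since $\mathsf{K}$ fixes a point of $\Omega$, the group $\sS$
  is transitive. Taking an observer $e$ as the base point, we have
  $F(ge)=\chi(g)$ for $g\in\sS$. That is, $F=\Delta_s$, where $\lambda$
  is the restriction of $d\chi$ to $\fa$. Homogeneity gives
  $\sum_ks_k=1$, and Lemma~\ref{lem:power} gives $s_k>0$.

  If $\lambda(A)=0$, then $Ae$ is tangent to the set of observers. Hence
  $A=A_1+A_2$ with $A_1\in\h$ and $A_2e=0$. The stabiliser of $e$ in
  $\Aut(\Omega)$ is compact, so $A_2$ is elliptic. Now $A_2+c\id\in\q$
  for some $c\in\RR$, and $A_2$ is the elliptic part of this element, so
  $A_2\in\q$. Therefore $A\in\q$. Choose a derivation inducing $A$. Its
  hyperbolic part is again a derivation preserving $\h$, and it still
  induces $A$.
\end{proof}

\subsection{The non-lorentzian case}

Assume that $F^2$ is not a quadratic form. We first show that the
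spacetime is a symmetric space. Arguments with weights of this kind are
familiar from the study of filtered deformations (see, e.g., \cite{KT}).
What makes the argument work for all cones at once is the positivity of
the exponents $s_k$.

\begin{proposition}\label{prop:symmetric}
  There is a decomposition $\g=\h\oplus\fm$ with $[\h,\fm]\subset\fm$
  and $[\fm,\fm]\subset\h$.
\end{proposition}

\begin{proof}
  Let $\Lambda\subset\sum_k\frac12\ZZ\varepsilon_k$ be the group
  generated by the weights of $\fa$ on $T$, and let
  $\deg\mu=\mu(\id)\in\ZZ$ for $\mu\in\Lambda$. The weights on $T$ have
  degree $1$ and those on $\gl(T)$ have degree $0$. Since
  $\lambda(\id)=1$, we have $\Lambda\cap\RR\lambda=N\ZZ\lambda$ for some
  integer $N\geq0$.

  Suppose that $N=1$. Then the $s_k$ are positive multiples of
  $\frac12$ with sum $1$. As $\dim T>1$ the rank is at least $2$, so it
  equals $2$ and $s=(\frac12,\frac12)$. By Lemma~\ref{lem:power}, $F$ is
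  then lorentzian. Hence $N\neq1$.

  Since $\Lambda$ is countable, there is an $A\in\ker\lambda$ such that
  the only $\mu\in\Lambda$ with $\mu(A)=0$ are those in $\RR\lambda$.
  Let $\delta$ be a diagonalisable derivation inducing $A$, as in
  Proposition~\ref{prop:power}. Its eigenvalues have the form $\mu(A)$,
  with $\deg\mu=0$ on $\h$ and $\deg\mu=1$ on $\g/\h$. By the choice of
  $A$, the assignment $\mu(A)\mapsto\deg\mu\bmod N$ is a well-defined
  homomorphism. Grouping the eigenspaces of $\delta$ accordingly gives a
  $\ZZ/N\ZZ$-gradation of $\g$. As $N\neq1$, we have
  $\g=\g_0\oplus\g_1$ with $\g_0=\h$. Take $\fm=\g_1$. Then
  $[\fm,\fm]\subset\g_2$, which is $\h$ if $N=2$ and zero otherwise.
\end{proof}

\begin{proposition}
  We have $[\fm,\fm]=0$.
\end{proposition}

\begin{proof}
  Identify $\fm$ with $T$ and let $\kappa$ be the Killing form of $\g$.
  On $\Omega$ the function $\kappa(y,y)$ is $\sH$-invariant and
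  homogeneous of degree two, so it is a constant multiple of $F^2$. As
  $F^2$ is not quadratic, $\kappa$ vanishes on $\fm$. Since also
  $\kappa(\h,\fm)=0$, the subspace $\fm$ lies in the kernel of $\kappa$,
  and hence in the radical of $\g$. Moreover $[\h,\fm]=\fm$, because the
  hyperplanes $[\h,y]=\ker dF_y$ are not all equal. Thus
  $\fm\subset[\g,\operatorname{rad}\g]$, and $\ad y$ is nilpotent for
  every $y\in\fm$. In particular, the Jacobi operator
  $J_y(x)=[[x,y],y]$ on $\fm$ is nilpotent.

  We claim that $J_y$ is self-adjoint relative to $\gamma_y$ for
  $y\in\Omega$. Invariance of $F$ says that $\gamma_y(y,[X,y])=0$ for
  all $X\in\h$. Since $\gamma_y(y,\cdot)=d(\frac12F^2)_y$,
  differentiating in the direction $z$ gives
  $\gamma_y(z,[X,y])=-\gamma_y(y,[X,z])$. Together with the Jacobi
  identity, this yields
  \begin{equation}
    \gamma_y(z,J_yx)-\gamma_y(x,J_yz)
    =-\gamma_y\big(y,[[x,y],z]-[[z,y],x]\big)
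    =-\gamma_y\big(y,[[x,z],y]\big)=0.
  \end{equation}
  Now $J_y$ kills $y$, so it preserves the orthogonal complement of $y$,
  on which $\gamma_y$ is definite. Being nilpotent and self-adjoint
  there, it vanishes.

  As $\Omega$ is open, $[[x,y],y]=0$ for all $x,y\in\fm$. Therefore
  $[[x,y],z]$ is totally skew, and it vanishes by the Jacobi identity.
  Lemma~\ref{lem:faithful} now gives $[x,y]=0$.
\end{proof}

Hence $\g=\h\ltimes T$ and we are in case (I). The group $\sH$ is closed
because it is transitive, with compact stabiliser, on a space where the
linear isometries of $F$ act properly. Conversely,
Lemma~\ref{lem:power} shows that all the pairs in case (I) are
relativistic kinematical pairs. Every $(\Omega,s)$ occurs, since we may
take $\sH$ to be the subgroup of $\sS$ preserving $\Delta_s$.

\subsection{The lorentzian case}

Now let $F^2$ be quadratic. Then $\sH$ acts on hyperbolic $n$-space by
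isometries with an open orbit, hence transitively. The pair is realised
by Killing vector fields on a locally homogeneous lorentzian manifold,
whose curvature tensor at the origin is fixed by $\sH$. Since
$\SO_0(n,1)=\SO(n)\,\sH$, the Lorentz orbit of this tensor is compact.
A vector with bounded orbit under a diagonalisable one-parameter group
is fixed, so the curvature is invariant under all boosts. It is
therefore constant.

It follows that $\g$ is a subalgebra of the isometry algebra $\hat\g$ of
Minkowski or (anti) de~Sitter spacetime, with $\g+\hat\h=\hat\g$ and
$\g\cap\hat\h=\h$, where $\hat\h=\so(n,1)$. If $\h=\hat\h$, then
$\g=\hat\g$. Otherwise, the classification of the connected groups
transitive on hyperbolic space \cite[Theorem~3.1]{CGS} gives
\begin{equation}
  \h=\h_0\ltimes\fn,\qquad\h_0=\fr\oplus\RR(D+J).
\end{equation}
Here $D$ is a boost, $\fn$ is the algebra of null rotations on which
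$\ad D=1$, and $\fr$ and $J$ commute and lie in the $\so(n-1)$
centralising $D$.

The eigenvalues of $\ad D$ give a gradation
$\hat\g=\hat\g_{-1}\oplus\hat\g_0\oplus\hat\g_1$. The subalgebra $\g$ is
graded, because $\ad D$ is the hyperbolic part of $\ad(D+J)$. The graded
pieces of $T$ have dimensions $1$, $n-1$ and $1$, so
\begin{equation}\label{eq:dimensions}
  \g_1=\hat\g_1,\qquad\dim\g_0=\dim\h_0+n-1,\qquad\dim\g_{-1}=1.
\end{equation}

Suppose first that $\hat\g=\hat\h\ltimes T$. Let $e_\pm$ span
$T_{\pm1}$, chosen so that $\g_{-1}$ is spanned by $Y=e_-+N$ with
$N\in\hat\h_{-1}$. If $N\neq0$, then $[Y,[Y,e_+]]=N^2e_+$ is a nonzero
multiple of $e_-$ lying in $\g_{-1}$, a contradiction. Thus $e_-\in\g$.
Acting with $\fn$ gives $T\subset\g$, and we are in case (I).

In the curved cases, $\hat\g$ is the orthogonal algebra of
$\RR e_+\oplus\RR e_-\oplus U$, where the $e_\pm$ are null,
$\ip{e_+,e_-}=1$ and $D=e_+\curlywedge e_-$. The orthogonal summand $U$
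has dimension $n$ and contains the base point $o$. It is euclidean for
de~Sitter spacetime, and lorentzian with $o$ timelike for anti de~Sitter
spacetime. The space $\hat\g_{\pm1}$ consists of the
$x^\pm=e_\pm\curlywedge x$ with $x\in U$, and
\begin{equation}\label{eq:conformal}
  [x^+,y^-]=-x\curlywedge y-\ip{x,y}D,\qquad
  [[x^+,y^-],y^-]=\big(2\ip{x,y}y-\ip{y,y}x\big)^-.
\end{equation}
Let $\g_{-1}=\RR y^-$. The second bracket must lie in $\RR y^-$ for
every $x\in U$, so $y$ is null. This rules out de~Sitter spacetime. In
anti de~Sitter spacetime the null lines of $U$ are all equivalent under
$\mathsf{O}(n-1)$, and by \eqref{eq:conformal}
\begin{equation}\label{eq:sch}
  \sch=\RR y^-\oplus[\hat\g_1,y^-]\oplus\hat\g_1
\end{equation}
is a subalgebra of $\g$. It is the semidirect product of $\fsl(2,\RR)$
with a Heisenberg algebra of dimension $2n-3$.

Since $\ip{y,o}\neq0$, the middle summand of \eqref{eq:sch} has
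dimension $n-1$ and meets $\hat\h$ trivially. By \eqref{eq:dimensions},
$\g=\h_0\ltimes\sch$. Moreover $\fr$ and $J$ kill $o$ and preserve
$\RR y$, so they lie in the $\so(n-2)$ of $\{o,y\}^\perp\subset U$. This
is case (III). Conversely, any such $\h_0$ normalises $\sch$, and the
same count shows that $\g=\h_0\ltimes\sch$ satisfies
$\g+\hat\h=\hat\g$ and $\g\cap\hat\h=\h_0\ltimes\fn$.

\subsection{Summary}

We have now proved Theorem~\ref{thm:relativistic}. In four dimensions
the flat proper times are
\begin{equation}
  y_1^{s_1}y_2^{s_2}y_3^{s_3}y_4^{s_4},\qquad
  y_1^{s_1}\Big(y_2-\frac{x^2}{y_1}\Big)^{s_2}y_3^{s_3},\qquad
  y_1^{s_1}\Big(y_2-\frac{x_1^2+x_2^2}{y_1}\Big)^{s_2},
\end{equation}
and case (III) is, up to scale, a single pair with $\dim\g=7$. The
theorem has the following consequence, in which no Lie group is given in
advance.

\begin{corollary}\label{cor:finsler}
  Let $M$ be a connected manifold of dimension at least three with a
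  smooth field of relativistic structures. If its isometries act
  transitively on the observers, then $M$ is locally isometric to a flat
  spacetime $(T,\Delta_s)$ or to (anti) de~Sitter spacetime.
\end{corollary}

\begin{proof}
  The geodesic spray of $F$ splits the tangent space of $TM$ at
  $y\in\Omega_x$ into two copies of $T_xM$. Putting $\beta_y$ on each
  gives a canonical riemannian metric on the bundle of observers. The
  isometries of $F$ are precisely the isometries of this metric which
  preserve the fibration and the spray, and these form a closed
  subgroup. By the Myers--Steenbrod theorem it is a Lie group with
  compact stabilisers, so its identity component makes $M$ a kinematics.
\end{proof}

\section{Galilean kinematics}
\label{sec:galilean}

We turn to Theorem~\ref{thm:galilean}. Let $(\g,\h)$ be an untwisted
galilean pair, so that $\h=\fr\ltimes\fB$ with $\fB$ the abelian algebra
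of boosts. Choose an $\sR$-invariant $H\in\g$ which projects to an
observer. Label the boosts $B_v$, for $v\in E$, in such a way that
$P_v:=[H,B_v]$ projects to $v$, and let $\fP$ be the span of the $P_v$.
Then
\begin{equation}
  \g=\fk\oplus\RR H,\qquad\text{where}\qquad
  \fk=\ker\tau=\fr\oplus\fB\oplus\fP.
\end{equation}

\subsection{An abelian ideal}

The expression $\tau([X,Y])$ defines an $\h$-invariant $2$-form on $T$.
Its invariance under $B_v$, evaluated on $H$ and $P_w$, says that
$\tau([P_v,P_w])=0$. Hence $\fk$ is a subalgebra. It acts on $\g/\fk$ by
the character $a(X)=\tau([X,H])$, which vanishes on $\h$. We write
$a(v)=a(P_v)$, so that $a$ becomes an $\sR$-invariant element of $E^*$.

By Lemma~\ref{lem:ideal} applied to $\h\subset\fk$, the boosts form an
ideal of $\fk$. Define $\pi\colon\fk\to\gl(E)$ by
$[X,B_w]=B_{\pi(X)w}$ and put $\pi_v=\pi(P_v)$. For $X\in\fk$ the Jacobi
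identity gives
\begin{equation}\label{eq:XP}
  [X,P_w]=[[X,H],B_w]+[H,[X,B_w]]\equiv P_{a(X)w+\pi(X)w}\pmod{\fB}.
\end{equation}
In particular $\fB\oplus\fP$ is an ideal of $\fk$. Applying $\ad H$ to
$[B_v,B_w]=0$ shows that $\pi_vw=\pi_wv$, and taking $X=P_w$ in
\eqref{eq:XP} shows that $\pi_ww=-a(w)w$. Therefore
\begin{equation}\label{eq:pi}
  \pi_vw=-\tfrac12\big(a(v)w+a(w)v\big).
\end{equation}

Let $E_0=\ker a\subset E$, so that $\fr\subset\so(E_0)$. Let $\fB_0$ and
$\fP_0$ be the corresponding subspaces of $\fB$ and $\fP$, and put
$\q_0=\fB_0\oplus\fP_0$.

\begin{proposition}\label{prop:q0}
  The subspace $\q_0$ is an abelian ideal of $\g$. If $a\neq0$, then
  $\fr\oplus\q_0$ is an ideal with quotient $\fsl(2,\RR)$.
\end{proposition}

\begin{proof}
  Let $\fI$ be the largest ideal of $\g$ contained in $\fk$. Then
  $\g/\fI$ is a transitive Lie algebra of vector fields on a line. By
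  Lie's theorem \cite[Chapter~2]{Olver}, in a suitable coordinate it is
  contained in the span of $\partial_t$, $t\partial_t$ and
  $t^2\partial_t$. An element $X\in\fk$ vanishes to order two at the
  origin if and only if $a(X)=0$. It vanishes to order three, and so
  lies in $\fI$, if and only if $a([H,X])=0$ as well. Hence $\fI$
  contains $\fr$ and $\fB_0$, and therefore also $\fP_0$. If $a(e)\neq0$,
  then $H$, $P_e$ and $B_e$ vanish to orders exactly $0$, $1$ and $2$,
  so $\g/\fI\cong\fsl(2,\RR)$. In either case $\fI=\fr\oplus\q_0$.

  Now let $v,w\in E_0$. Since $\fI$ is an ideal, we may write
  \begin{equation}\label{eq:HP}
    [H,P_v]=P_{Av}+B_{Kv}+\Theta_v,\qquad
    A,K\in\End(E_0),\quad\Theta_v\in\fr.
  \end{equation}
  By \eqref{eq:pi} we have $[P_v,B_w]=0$. Applying $\ad H$ gives
  $[P_v,P_w]+B_{\Theta_vw}=0$, so $\Theta_vw$ is skew in $v$ and $w$.
  Applying $\ad H$ once more and working modulo $\fB$, we find
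  \begin{equation}
    0=\Theta_vw-\Theta_wv+\Theta_vw=3\,\Theta_vw.
  \end{equation}
  Thus $\Theta=0$, and $\q_0$ is abelian and normalised by $H$. It is
  normalised by $\fk$ because it equals $\fI\cap(\fB\oplus\fP)$.
\end{proof}

\subsection{Case $a=0$}

Here $E_0=E$ and $\g=(\fr\oplus\RR H)\ltimes\q_0$. The pair is
determined by $\sR$ and by the endomorphisms $A,K$ in \eqref{eq:HP},
which commute with $\sR$ and are otherwise arbitrary.

Let $\Phi(t)$ be the matrix solution of \eqref{eq:ode} with $\Phi(0)=0$
and $\dot\Phi(0)=\id$. Its Laplace transform is $(z^2-zA-K)^{-1}$, so it
also satisfies $\ddot\Phi=\dot\Phi A+\Phi K$. The vector fields
$H=\partial_t$, $B_v=\Phi(t)v\cdot\partial_x$ and
$P_v=\dot\Phi(t)v\cdot\partial_x$ therefore have the required brackets,
and we obtain family (I).

After composing with a boost, any isomorphism between two such pairs
matches the chosen observers. It is then given by an orthogonal map of
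$E$ and a change in the choice of $H$. The possible changes are
$H\mapsto H+J+B_u$, with $J$ central in $\fr$ and $u$ fixed by $\sR$.
Their effect is
\begin{equation}
  P_v\mapsto P_v+B_{Jv},\qquad(A,K)\mapsto(A+2J,\;K-JA-J^2),
\end{equation}
which is the passage to a rotating frame. Since $A$ commutes with $\fr$,
it is orthogonal to $[\fr,\fr]$ under the trace form. So exactly one $J$
makes $A$ orthogonal to all of $\fr$, and the invariants are as stated.

\subsection{Case $a\neq0$}

Write $a=\lambda\ip{e,\cdot}$ with $|e|=1$ and $\lambda>0$. Since $\sR$
is compact, the centraliser of $\fr$ maps onto
$\g/(\fr\oplus\q_0)\cong\fsl(2,\RR)$. By Levi's theorem it contains a
subalgebra $\s\cong\fsl(2,\RR)$ such that
$\g=(\fr\oplus\s)\ltimes\q_0$. Decompose
\begin{equation}
  P_e=D+J+y,\qquad D\in\s,\quad J\in\fr,\quad y\in\q_0.
\end{equation}
By \eqref{eq:pi} we have $[P_e,B_e]=-\lambda B_e$. So $\ad D$ has
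eigenvalues $0,\pm\lambda$ on $\s$, and $D$ is diagonalisable over $\RR$
in every finite-dimensional representation.

By \eqref{eq:XP} and \eqref{eq:pi}, $P_e$ acts as $-\lambda/2$ on
$\fB_0$ and as $\lambda/2$ on $\q_0/\fB_0$. As $J$ is elliptic and
commutes with $D$, it must act trivially on $\q_0$, whence $J=0$. The
eigenvalues of $D$ now show that $\q_0\cong E_0\otimes\RR^2$ as an
$(\fr\oplus\s)$-module, with $\fB_0$ the lower weight space.

Since $D$ is invertible on $\q_0$ and $y$ commutes with $\fr$, we may
conjugate $\s$ by an element of $\exp\q_0$ commuting with $\fr$ so as to
make $y=0$. Then $P_e=D$, and $B_e$ spans the $(-\lambda)$-eigenspace of
$\ad D$ in $\g$, which lies in $\s$.

This determines $\g$, $\h$ and the spatial metric in terms of $\sR$ and
$\lambda$. It determines $\tau$ up to a nonzero factor, which is
absorbed by the automorphism rescaling the lower weight vector of
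$\RR^2$. So there is at most one pair for each $(\sR,\lambda)$, and both
$\lambda=|a|$ and the conjugacy class of $\sR$ are invariants.

It remains to check that family (II) realises them all. Its group
preserves the structure, since linear maps preserve the Euler vector
field $\mathcal{E}$. The stabiliser of the point $w=(1,0)$, $x=0$ acts
on the tangent space as $\sR\ltimes E$. Finally
$\iota_{\mathcal{E}}d\tau=2\tau$, so $\lambda=2/\ell$, and the relation
$[\mathcal{E},\partial/\partial x_i]=-\partial/\partial x_i$ shows that
the slices are hyperbolic of radius $\ell$. This completes the proof of
Theorem~\ref{thm:galilean}.

\section{Carrollian kinematics}
\label{sec:carrollian}

We now prove Theorem~\ref{thm:carrollian}. Let $(\g,\h)$ be an untwisted
carrollian pair, so that $\h=\fr\ltimes\fB$, where the boost $B_v$ acts
on $T$ by $x\mapsto\ip{v,x}\xi$. Choose an $\sR$-invariant $H\in\g$
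which projects to $\xi$. Since $[\h,H]\subset\h$, the subspace
$\fk=\h\oplus\RR H$ is a subalgebra, and $\g/\fk=E$. The element $H$
acts on $E$ by an endomorphism $\Phi$ commuting with $\sR$. Its
symmetric part $\Sigma$ is, up to a constant factor, the Lie derivative
of the spatial metric along $\xi$.

The boosts act trivially on $E$, so \eqref{eq:S} defines symmetric maps
$S_v=S_{B_v}$. Since $[B_v,x]\in\ip{v,x}H+\h$, we have
\begin{equation}\label{eq:S-in-r}
  S_v(x,\cdot)-\ip{v,x}\Phi\in\fr.
\end{equation}
Hence $\ip{S_v(x,y),z}+\ip{S_v(x,z),y}=2\ip{v,x}\ip{\Sigma y,z}$. As in
the derivation of the Koszul formula, this equation has a unique
symmetric solution:
\begin{equation}\label{eq:koszul}
  S_v(x,y)=\ip{v,x}\Sigma y+\ip{v,y}\Sigma x-\ip{\Sigma x,y}v.
\end{equation}

\subsection{Case $\Sigma\neq0$}

Let $x$ be an eigenvector of $\Sigma$ with eigenvalue $c\neq0$. For
$v\perp x$, equations \eqref{eq:S-in-r} and \eqref{eq:koszul} give
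$c\,x\curlywedge v\in\fr$. These elements generate $\so(E)$, so
$\fr=\so(E)$ and therefore $\Sigma=c\id$. The skew part of $\Phi$ is an
$\sR$-invariant element of $\fr$. Subtracting it from $H$, we may assume
that $\Phi=c\id$.

Now $\fB$ is the kernel of the action of $\fk$ on $E$, and
$B_v\mapsto S_v$ is injective and $\fk$-equivariant. Thus $\ad H$ acts
as $c$ on $\g/\fk$, as $0$ on $\fk/\fB$ and as $-c$ on $\fB$. Its
eigenspaces give a gradation $\g=E\oplus(\so(E)\oplus\RR H)\oplus\fB$ in
which the outer terms are abelian. The only remaining bracket,
$[B_v,x]$, is determined by \eqref{eq:koszul}. So there is at most one
pair for each $c\neq0$. The light cone, with $\xi$ a suitable multiple
of the Euler vector field, is such a pair.

\subsection{Case $\Sigma=0$}

Here $S_v=0$, so $\Phi\in\fr$ by \eqref{eq:S-in-r}. Subtracting it from
$H$, we may assume that $\Phi=0$. The kernel of the action of $\fk$ on
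$E$ is then $\ft=\RR H\oplus\fB$, which is an ideal of $\g$ by
Lemma~\ref{lem:ideal}. It is abelian, because $[\ft,\ft]$ is an ideal of
$\g$ contained in $\h$.

Let $\fl=\g/\ft$. It contains $\fr$, which acts faithfully on
$\fl/\fr=E$. Let $U=\ft^*$ and define $u\in U$ by $u(H)=1$ and
$u(\fB)=0$. Then $\fr u=0$, and for $x\in\fl$ we have
\begin{equation}\label{eq:xu}
  (xu)(B_v)=u([B_v,x])=\ip{v,x},
\end{equation}
so $U=\RR u+\fl u$. Choose an $\sR$-equivariant linear section
$\sigma\colon\fl\to\g$ which is the identity on $\fr$. Then
$\omega(x,y)=[\sigma x,\sigma y]-\sigma[x,y]$ is a relative cocycle in
$C^2(\fl,\fr;U^*)$, and changing $\sigma$ changes $\omega$ by an
arbitrary relative coboundary. We have thus attached a projective datum
to the pair. The ideal $\ft$ and the vector $u$ are canonical, and any
two choices of $\fr$ are conjugate under a boost. Hence isomorphic pairs
have isomorphic data.

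Conversely, given a projective datum, let $\g=\fl\oplus U^*$ be the
extension defined by a relative cocycle $\omega$ and let
$\h=\fr\ltimes u^\perp$. Let $\xi$ be the class of any $H\in U^*$ with
$H(u)=1$. Then $T/\RR\xi=\fl/\fr$ and we get an invariant carrollian
structure. As in \eqref{eq:xu}, an element $f\in u^\perp$ acts on $T$ by
$x\mapsto f(xu)\xi$. Since $\fl/\fr\to U/\RR u$ is an isomorphism,
$u^\perp$ maps isomorphically onto the boosts. So $\h$ acts faithfully
on $T$ and $(\g,\h)$ is an untwisted pair, whose rotation group is
compact by hypothesis. The two constructions are inverse to each other,
which proves Theorem~\ref{thm:carrollian}.

\subsection{Examples}

Let $\mathsf{L}$ be the simply-connected group of $\fl$, and let $N$ be
its quotient by the identity component of the stabiliser of $u$. When
$[\omega]=0$ the spacetime is $N\times\RR$, with $U^*$ acting by the
supertranslations obtained by pulling linear functions back along
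$N\to U$. Taking $N$ to be a hyperplane, a sphere or a hyperboloid gives
the Carroll and (anti) de~Sitter--Carroll spacetimes of \cite{FP}. For
general $[\omega]$ we classify the Klein pairs and make no claim about
their geometric realisability.

\begin{example}
  Let $\fl=\RR^n$ act by translations on an affine hyperplane in $U$,
  with $\fr=0$. The differential is skew-symmetrisation, so
  $H^2(\fl;U^*)$ is the space of tensors $c_{ijk}=-c_{jik}$ whose
  totally skew part vanishes. These deform the rotationless Carroll
  algebra to $[B_i,P_j]=\delta_{ij}H$ and $[P_i,P_j]=\sum_kc_{ijk}B_k$.
\end{example}

\begin{example}\label{ex:wild}
  Let $U$ be any unital associative algebra of dimension $n+1$. Take
  $u=1$ and $\fr=0$, and let $\fl$ consist of the traceless left
  multiplications, with any inner product. The algebra is recovered as
  $\RR\id+\fl\subset\End(U)$, so non-isomorphic algebras give
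  non-isomorphic carrollian kinematics.
\end{example}

\section{Classification of coisotropy-one spacetimes with $d\geq3$}
\label{sec:coisotropy-one}

In this last section we prove Theorem~\ref{thm:coisotropy-one}. Instead
of searching each Lie algebra of \cite{FL} for subalgebras, we put the
whole Klein pair in normal form.

\subsection{Reduction to linear algebra}

We use the following results of \cite[§§2, 3 and 6.2]{FL}. They are
stated there for $(3,2)$-KLAs, and they apply to a $(2,2)$-KLA after
adding a central line. We have $\g=\so(V)\oplus(V\otimes W)\oplus\fb$,
where $W$ has a basis $e_1,e_2$ and the subalgebra $\fb$ centralises
$\so(V)$. Apart from one class of exceptions when $d=3$, the remaining
brackets are
\begin{equation}\label{eq:KLA}
  \begin{split}
    [B,v\otimes w]&=v\otimes\rho(B)w,\\
    [v\otimes w,v'\otimes w']&=\alpha(w,w')\,v\curlywedge v'
      +\ip{v,v'}\det(w,w')\,Z.
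  \end{split}
\end{equation}
Here $\rho\colon\fb\to\gl(W)$ is any representation, $Z\in\fb$ is any
element satisfying
\begin{equation}\label{eq:Z}
  [B,Z]=\Tr\rho(B)\,Z\qquad\text{for all }B\in\fb,
\end{equation}
and $\alpha(w,w')=\det(\rho(Z)w,w')$ is a $\fb$-invariant symmetric
form. Up to the action of $\mathsf{O}(V)$, the isomorphisms preserving
$\so(V)$ are changes of basis in $\fb$ and in $W$. A change of basis in
$W$ conjugates $\rho$ and multiplies $Z$ by its determinant.

In a coisotropy-one pair, $\h=\so(V)\oplus(V\otimes L)\oplus\fc$, where
$L\subset W$ is a line, $\fc\subset\fb$ has codimension two and
$\rho(\fc)L\subset L$.

\begin{lemma}
  The exceptional Lie algebras with $d=3$ have no coisotropy-one pairs.
\end{lemma}

\begin{proof}
  In these algebras
  $[v\otimes w,v'\otimes w']=(v\times v')\otimes ww'$ for a commutative
  product on $W$, on which $\fb$ acts by derivations. By
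  \cite[§6.2]{FL}, $W$ is $\RR\oplus\RR$ or $\mathbb{C}$, or else its
  only nonzero product is $e_1^2=e_1$ or $e_1^2=e_2$. For $\h$ to be a
  subalgebra we need $L^2\subset L$. In each of the four cases such a
  line is either an ideal of $W$ preserved by all derivations, or is
  spanned by a unit $1\in W$. In the first case $V\otimes L$ is an ideal
  of $\g$ inside $\h$. In the second, the elements
  $(v\times\cdot)-v\otimes1$ form such an ideal.
\end{proof}

We may thus assume \eqref{eq:KLA}. An ideal of $\g$ inside $\h$ is an
$\so(V)$-submodule acting trivially on $\g/\h$, so it has the form
$(V\otimes L')\oplus\fc'$ with $L'\subset L$ and $\fc'\subset\fc$.
Considering $L'=0$ and $L'=L$ in turn, we see that the pair is effective
if and only if both of the following hold:
\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} $\fc$ is not a nonzero ideal of $\fb$ contained in
  $\ker\rho$;
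\item\label{E2} if $Z\in\fc$ and $\rho(Z)L=0$, then $\rho(\fb)$ does not
  preserve $L$.
\end{enumerate}
Indeed, when \ref{E2} fails, $(V\otimes L)+\RR Z$ is an ideal.

We take $L=\RR e_1$, so that only upper triangular changes of basis
remain, and we write $\fc=\RR C$ when $\dim\fb=3$. Let
\begin{equation}
  \mN_+=\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad
  \mN_-=\begin{pmatrix}0&0\\1&0\end{pmatrix},\quad
  \mD(x,y)=\begin{pmatrix}x&0\\0&y\end{pmatrix},\quad
  \mM(a,b)=\begin{pmatrix}0&b\\1&a\end{pmatrix}
\end{equation}
and $\mJ(x)=xI+\mN_+$. Under upper triangular conjugation, a matrix
preserving $L$ is equivalent to exactly one $\mD(x,y)$ or $\mJ(x)$. Any
other matrix is equivalent to exactly one $\mM(a,b)$. We also use
repeatedly that a line $\RR C$ in a two-dimensional Lie algebra is
either an ideal or can be normalised so that $[C,X]=X$. In the latter
case $C$ is unique, $X$ is unique up to scale, and every character
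vanishes on $X$.

In the tables $\epsilon,\epsilon'\in\{\pm1\}$, $\delta\in\{0,1\}$ and
$\eta\in\{0,\pm1\}$, and all other parameters are real. Rescaling the
basis vector $X$ by $t\neq0$ identifies
\begin{equation}\label{eq:rescale}
  (a,a',a'',b,b')\sim(ta,ta',ta'',t^2b,t^2b'),
\end{equation}
except that in row 19 with $\delta=1$ only $t>0$ is allowed.

\subsection{Case $Z\notin\fc$}

Here $\fb$ has a basis $Z,X$ or $Z,X,C$. Putting $\alpha$ in normal form
relative to $L$, we find that $\rho(Z)$ is exactly one of
$\epsilon\mN_-+\epsilon'\mN_+$, $\mD(1,-1)$, $\epsilon\mN_-$,
$\epsilon\mN_+$ and $0$. The results are in Table~\ref{tab:Z-not-in-c}.

\begin{table}[h!]
  \centering
  \caption{Coisotropy-one pairs with $Z\notin\fc$.}
  \label{tab:Z-not-in-c}
  \resizebox{\linewidth}{!}{
  \begin{tabular}{r*{4}{>{$}c<{$}}l}
    \toprule
    Row & \rho(Z) & \rho(X) & \rho(C) & [C,X] & Remarks\\
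    \midrule
    1 & \epsilon\mN_-+\epsilon'\mN_+ & 0 & - & - & \\
    2 & \epsilon\mN_-+\epsilon'\mN_+ & 0 & 0 & X & \\
    3 & \mD(1,-1) & 0 & - & - & \\
    4 & \mD(1,-1) & 0 & \mD(x,-x) & X & \\
    5 & \mD(1,-1) & 0 & \mD(1,-1) & \delta(C-Z) & \\
    \midrule
    6 & \epsilon\mN_- & \mD(0,a) & - & - & \\
    7 & \epsilon\mN_- & 0 & \mD(0,x) & X & \\
    8 & \epsilon\mN_- & 0 & \mD(0,1) & 0 & \\
    9 & \epsilon\mN_+ & \mD(a,0) & - & - & \\
    10 & \epsilon\mN_+ & 0 & \mD(x,0) & X & \\
    11 & \epsilon\mN_+ & 0 & \mD(1,0) & 0 & \\
    12 & \epsilon\mN_+ & 0 & \epsilon\mN_+ & X & \\
    13 & \epsilon\mN_+ & \mD(a,0) & \epsilon\mN_+ & a'(C-Z)-aZ & \\
    \midrule
    14 & 0 & \mM(a,b),\ \mD(a,a')\text{ or }\mJ(a) & - & - & \\
    15 & 0 & \mN_- & \mD(x,x+1) & X+\eta Z & $\eta=0$ unless $x=0$\\
    16 & 0 & \mN_+ & \mD(x+1,x) & X+\eta Z & $\eta=0$ unless $x=0$\\
    17 & 0 & 0 & \mD(x,y)\text{ or }\mJ(x) & X+\delta Z
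       & $\delta=0$ unless $\Tr\rho(C)=1$\\
    18 & 0 & \mM(a,b),\ \mD(a,a')\text{ or }\mJ(a) & 0 & a''C+Z & \\
    19 & 0 & \mD(a,a') & \mN_+ & (a'-a)C+\delta Z
       & $t>0$ in \eqref{eq:rescale} if $\delta=1$\\
    20 & 0 & \mM(0,b),\ \mD(0,a)\text{ or }\mN_+ & I & 0 & \\
    21 & 0 & 0\text{ or }I & \mD(x,x+1)\text{ or }\mJ(1) & \delta Z
       & $\delta=0$ unless $\Tr\rho(C)=0$\\
    \bottomrule
  \end{tabular}}
  \caption*{A dash means that there is no generator $C$, so that $\g$ is
    a $(2,2)$-KLA. The brackets with $Z$ are given by \eqref{eq:Z}.}
\end{table}

\subsubsection{$\alpha$ nondegenerate}

Invariance of $\alpha$ gives $\rho(\fb)=\RR\rho(Z)$. Hence $Z$ is
central and $\fb=\RR Z\oplus\ker\rho$. For $\dim\fb=2$ we get rows 1
and~3. Otherwise write $C=xZ+C'$ with $0\neq C'\in\ker\rho$. If $L$ is
not null, then $\rho(Z)$ does not preserve $L$, so $x=0$ and \ref{E1}
gives row~2. If $L$ is null and $\RR C'$ is not an ideal, we get row~4.
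If $L$ is null and $\RR C'$ is an ideal, then $x\neq0$ by \ref{E1}, and
rescaling $C$ and $X$ gives row~5.

\subsubsection{$\alpha$ of rank one}

Now invariance says that $\rho(\fb)$ maps $W$ into $\ker\rho(Z)$. The
elements with diagonal image form a subalgebra $\fb'$ complementary to
$\RR Z$, on which $\rho$ is determined by the character $\Tr\rho$. For
$\dim\fb=2$ we get rows 6 and~9.

Let $\dim\fb=3$. If $\rho(Z)=\epsilon\mN_-$, then $\fb'$ is the
stabiliser of $L$, so $C\in\fb'$. If $\rho(Z)=\epsilon\mN_+$, a
unipotent change of basis puts $C$ in $\fb'$ unless $\rho(C)$ is a
nonzero multiple of $\mN_+$. Suppose that $C\in\fb'$. If $\fc$ is not an
ideal of $\fb'$, we get rows 7 and~10. If it is, then $\Tr\rho(C)\neq0$
by \ref{E1}, so $\fb'$ is abelian and we get rows 8 and~11.

In the remaining case, rescaling $e_1$ rescales $\rho(C)$ while keeping
$\rho(Z)=\epsilon\mN_+$. So for any normalisation of $C$ we may assume
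that $C=Z+C'$ with $0\neq C'\in\ker\rho$. We get row 12 if $\RR C'$ is
not an ideal of $\fb'$, and row 13 if it is.

\subsubsection{$\alpha=0$}

Here $\rho$ is any representation of $\fb/\RR Z$. For $\dim\fb=2$ we get
row~14. For $\dim\fb=3$ we have
\begin{equation}
  [C,X]=X+zZ\qquad\text{or}\qquad[C,X]=a''C+zZ,
\end{equation}
and the Jacobi identity imposes no condition on $z\in\RR$. Adding a
multiple of $Z$ to $X$ removes $z$, except when $\Tr\rho(C)=1$ in the
first case or $\Tr\rho(C)=0$ in the second, where it leaves $z$
unchanged. A scalar change of basis in $W$ multiplies $z$ by any
positive number. The sign of $z$ is reversed by reversing the sign of
$X$, of $C$ (in the second case) or of $e_2$. The last of these also
reverses the sign of $\mN_\pm$.

In the first case $\rho(X)$ is nilpotent, so we may take it to be
$\mN_-$, $\mN_+$ or $0$. Solving $[\rho(C),\rho(X)]=\rho(X)$ and
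conjugating gives rows 15, 16 and~17. In rows 15 and 16 the signs of $X$
and $e_2$ must be reversed together, so the sign of $z$ is an invariant.

In the second case there are three possibilities.
\begin{itemize}
\item If $\rho(C)=0$, then $z\neq0$ by \ref{E1}, and rescaling $C$ gives
  row~18.
\item If $\rho(C)$ is nilpotent and nonzero, take it to be $\mN_+$. Then
  $\rho(X)$ is upper triangular, and it becomes diagonal after adding a
  multiple of $C$ to $X$. The signs of $C$ and $e_2$ must be reversed
  together, so the sign of $z$ follows that of $X$. This is row~19.
\item If $\rho(C)$ is not nilpotent, then $a''=0$. So $\rho(X)$ commutes
  with $\rho(C)$, and it matters only modulo $\rho(C)$. If $\rho(C)$ is
  scalar we get row~20. Otherwise $\rho(X)$ lies in the span of $I$ and
  $\rho(C)$, and we get row~21.
\end{itemize}

\subsection{Case $Z\in\fc$}

The results are in Table~\ref{tab:Z-in-c}. If $Z\neq0$, then $\rho(Z)$
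preserves $L$. It is nonzero by \ref{E1} and not nilpotent by \ref{E2}.
Hence we may take $\rho(Z)=\mD(1,-1)$, and $\fb=\RR Z\oplus\ker\rho$ as
before. This gives row~22.

From now on $Z=0$, so $\rho(\fb)$ does not preserve $L$ by \ref{E2}. The
stabiliser $\fp\subset\fb$ of $L$ has codimension one and contains
$\fc$. Write $\rho=\rho_0+\theta I$, where $\rho_0$ is traceless and
$\theta$ is a character of $\fb$. We argue according to the dimension of
$\rho_0(\fb)$.

\begin{table}[h!]
  \centering
  \caption{Coisotropy-one pairs with $Z\in\fc$.}
  \label{tab:Z-in-c}
  \resizebox{\linewidth}{!}{
  \begin{tabular}{r*{4}{>{$}c<{$}}>{$}l<{$}l}
    \toprule
    Row & Z & \rho(X) & \rho(Y) & \rho(C)
        & \text{Nonzero brackets in }\fb & Remarks\\
    \midrule
    22 & C & 0 & 0 & \mD(1,-1) & [X,Y]=\delta Y & \\
    \midrule
    23 & 0 & \mM(a,b) & 0 & - & [X,Y]=a'Y & \\
    24 & 0 & \mM(0,b) & I & - & & \\
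    25 & 0 & \mM(a,b) & 0 & xI & [C,Y]=Y & \\
    26 & 0 & \mM(a,b) & 0 & 0 & [X,C]=Y,\quad[X,Y]=a'Y+b'C & \\
    27 & 0 & \mM(0,b) & 0 & I & [X,C]=\delta Y,\quad[X,Y]=aY & \\
    \midrule
    28 & 0 & \mN_- & \mD(x,x+1) & - & [Y,X]=X & \\
    29 & 0 & \mN_- & \mD(0,1) & I & [Y,X]=X & \\
    30 & 0 & \mN_- & 0 & \mD(x,x+1) & [C,X]=X+\delta Y,\quad[C,Y]=yY
       & $\delta=0$ unless $y=1$\\
    31 & 0 & \mN_- & I & \mD(x,x+1) & [C,X]=X & \\
    \midrule
    32 & 0 & & & \mD(1,-1)\text{ or }\mN_+ & \fb=\fsl(W) & $\rho=\id$\\
    \bottomrule
  \end{tabular}}
  \caption*{Here $\fb$ has a basis $X,Y$ (rows with a dash) or $X,Y,C$.}
\end{table}

\subsubsection{$\dim\rho_0(\fb)=1$}

Then $\fp=\ker\rho_0$ is an ideal acting by scalars, and
$\rho(X)=\mM(a,b)$ for $X\notin\fp$. If $\theta(\fp)\neq0$, we may shift
$X$ so that $a=0$. For $\dim\fb=2$ this gives rows 23 and~24.

Let $\dim\fb=3$. If $\fp$ is nonabelian, all its derivations are inner,
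so we may take $X$ to be central. By \ref{E1} we have
$\fc\neq[\fp,\fp]$, which gives row~25. If $\fp$ is abelian and
$\theta(C)=0$, then \ref{E1} says that $C$ and $Y=[X,C]$ span $\fp$.
This is row~26. If $\fp$ is abelian and $\theta(C)\neq0$, let $Y$ span
$\fp\cap\ker\theta$, which contains $[X,\fp]$. This is row~27.

\subsubsection{$\dim\rho_0(\fb)=2$}

Now $\rho_0(\fb)$ is the stabiliser in $\fsl(W)$ of a line other than
$L$, which we take to be $\RR e_2$. Then $\rho_0(\fp)$ is diagonal. For
$\dim\fb=2$ we get row~28.

For $\dim\fb=3$, let $K$ span $\ker\rho_0$ and choose $P\in\fp$ and $X$
with $\rho_0(P)=\mD(-\frac12,\frac12)$ and $\rho_0(X)=\mN_-$. Then
\begin{equation}
  [P,K]=yK,\qquad[P,X]=X+zK,\qquad[X,K]=0,
\end{equation}
where the last bracket vanishes because $[\fb,\fb]$ acts trivially on a
one-dimensional ideal. Shifting $X$ by a multiple of $K$ removes $z$
unless $y=1$, in which case rescaling $K$ makes $z\in\{0,1\}$. As
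$\theta$ is a character, $y\,\theta(K)=0$, and then $\theta(X)=0$.

If $\fc=\RR K$, then $\theta(K)\neq0$ by \ref{E1}. So $y=0$, and
shifting $P$ by a multiple of $K$ gives row~29. Otherwise we may take
$C=P$ and $Y=K$. We get row 30 if $\theta(K)=0$ and row 31 if not.

\subsubsection{$\dim\rho_0(\fb)=3$}

Here $\rho$ is an isomorphism onto $\fsl(W)$, and $C$ is a nonzero upper
triangular element. This gives row~32.

\subsection{Summary}

Every row satisfies \eqref{eq:Z}, \ref{E1} and \ref{E2}. The cases we
have distinguished are invariant under isomorphisms, so different rows
give different pairs. Within a row, $x$ and $y$ are eigenvalues of a
normalised generator. The parameters in \eqref{eq:rescale} are
eigenvalues or characteristic coefficients of $X$, which is normalised
up to scale. The discrete parameters were shown to be invariants in the
course of the argument, or else record whether $\fb$ is abelian or
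whether $\fc$ is an ideal. So there are no further isomorphisms.

It remains to see that $\h$ generates a closed subgroup of the
simply-connected group of $\g$. Recall that connected Lie subgroups of a
simply-connected solvable group are closed. Outside rows 3, 4, 5 and 22
there is a Levi factor $\s$ with
$\h=(\h\cap\s)\ltimes(\h\cap\operatorname{rad}\g)$. Namely, $\s$ is
$\so(V)\oplus(V\otimes W)\oplus\RR Z$ in rows 1 and 2,
$\so(V)\oplus(V\otimes e_1)$ in rows 6--8, $\so(V)\oplus(V\otimes e_2)$
in rows 9--13, $\so(V)\oplus\fb$ in row 32, and $\so(V)$ otherwise. In
each case $\h\cap\s$ generates a closed subgroup: it is $\s$ itself, a
symmetric subalgebra, or $\so(V)\oplus\RR C$ with $C$ triangular in
$\fsl(W)$. In the four remaining rows $\g=\so(d+1,1)\oplus\ker\rho$, and
$\h$ lies in the sum of a parabolic subalgebra and $\ker\rho$. That sum
generates a closed subgroup, which is the semidirect product of
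$\mathsf{Spin}(d)$ with a simply-connected solvable group, and the same
argument applies. This proves Theorem~\ref{thm:coisotropy-one}.

As a check, the galilean kinematics of Theorem~\ref{thm:galilean} with
$n=d+1$ and $\sR=\SO(d)$ reappear here. Family (I) is row 26 and family
(II) is row 32 with $C=\mN_+$.

\appendix

\section{Algebraic Lie algebras and homogeneous cones}
\label{app:cones}

We gather here the classical results used in
Section~\ref{sec:relativistic}. Every real endomorphism is uniquely a
sum of three commuting parts: an \emph{elliptic} part (semisimple with
imaginary eigenvalues), a \emph{hyperbolic} part (diagonalisable over
$\RR$) and a nilpotent part. A linear Lie algebra is \emph{algebraic} if
it is the Lie algebra of a real algebraic group. Such a Lie algebra
contains the three parts of each of its elements. It remains algebraic
after adding the scalars, or after passing to its image in a quotient of
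the given module \cite{OV}. Its connected group is a product
$\sS\mathsf{K}$, where $\mathsf{K}$ is compact and $\sS$ is
\emph{triangular}, meaning connected and triangularisable over $\RR$
\cite[Chapter~I]{Vinberg}.

Let $\Omega\subset T$ be an open convex cone containing no line. The
following facts are due to Vinberg \cite[Chapters I and II]{Vinberg}.
Point stabilisers in the group $\Aut(\Omega)$ of linear automorphisms
are compact, and every compact subgroup fixes a point of $\Omega$. If
$\Omega$ is homogeneous, then some triangular subgroup is transitive,
and any transitive triangular subgroup $\sS$ is simply transitive.

Fix such an $\sS$ and a point $e\in\Omega$. For $x\in T$ let $L_x$ be
the element of the Lie algebra $\s$ of $\sS$ with $L_xe=x$. Then there
is a \emph{normal decomposition}
\begin{equation}
  T=\bigoplus_{1\leq j\leq k\leq r}T_{kj},\qquad
  T_{kk}=\RR e_k,\qquad e=e_1+\dots+e_r,
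\end{equation}
where $r$ is the \emph{rank}, with the following properties.
\begin{itemize}
\item The $L_{e_k}$ are a basis of an abelian subalgebra $\fa$ and their
  sum is $\id$. We write $\varepsilon_k$ for the dual basis.
\item The subalgebra $\fa$ acts on $x\in T_{kj}$ with weight
  $\frac12(\varepsilon_k+\varepsilon_j)$, and on $L_x$ with weight
  $\frac12(\varepsilon_k-\varepsilon_j)$.
\item For nonzero $x\in T_{kj}$, the vector $L_xx$ is a positive
  multiple of $e_k$.
\end{itemize}
The characters of $\s$ are thus the $\lambda=\sum_ks_k\varepsilon_k$,
extended by zero on the $L_x$ with $x\in T_{kj}$ and $j<k$. If $\chi_s$
is the corresponding character of $\sS$, the \emph{power function} is
defined by $\Delta_s(ge)=\chi_s(g)$. It is homogeneous of degree
$\sum_ks_k$. The next lemma is standard, and we include its short proof.

\begin{lemma}\label{lem:power}
  Let $\sum_ks_k=1$. Then $(\Omega,\Delta_s)$ is a relativistic
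  structure if and only if all $s_k>0$. If $r=2$ and
  $s=(\frac12,\frac12)$, then it is lorentzian.
\end{lemma}

\begin{proof}
  Let $F=\Delta_s$ and $p=d(\log F)_e$. Then $p(e_k)=s_k$, and $p$
  vanishes on $T_{kj}$ for $j<k$. Differentiating the identity
  $d(\log F)_y(L_xy)=\lambda(L_x)$ at $y=e$ gives
  $\beta_e(x,z)=p(L_xz)$. Comparing weights shows that the $T_{kj}$ are
  mutually orthogonal under $\beta_e$, and on $T_{kj}$ the form
  $\beta_e$ is $s_k$ times a positive definite form. The first claim now
  follows from \eqref{eq:hessians} and the transitivity of $\sS$.

  If $r=2$ and $x,z\in T_{21}$, comparing weights gives $L_xe_1=x$,
  $L_xe_2=0$ and $L_xz=b(x,z)e_2$. The bilinear form $b$ is symmetric
  because $[L_x,L_z]=0$. The quadratic form taking the value
  $y_1y_2-\frac12b(x,x)$ at $y_1e_1+x+y_2e_2$ transforms under $\s$ with
  the character $\varepsilon_1+\varepsilon_2$ and equals $1$ at $e$. It
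  therefore coincides with $\Delta_s^2$ for $s=(\frac12,\frac12)$.
\end{proof}

\end{document}
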